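# Covert Communication with an Unsynchronized Jammer: The $n/\sqrt{\log n}$ Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** An uninformed jammer lets Alice send order $n$ covert bits to Bob in $n$ uses of an additive white Gaussian noise (AWGN) channel. The standard construction, however, needs the jammer to change its power exactly at the boundaries of Alice's codeword. We determine how covert throughput scales without this synchronism, against a warden Willie who knows when Alice may transmit, listens for all time, and uses an optimal detector. If the jammer knows the blocklength but not the start time, a positive rate survives. If it knows neither, a nondecreasing throughput $B(n)$ is achievable if and only if $\sum_n B(n)^2/n^3<\infty$. Thus $n/(\log n)^s$ covert bits are achievable for every $s>1/2$, and $n/\sqrt{\log n}$ bits are not. The converse holds for every code and every jammer of bounded average power. The matching construction uses a stationary jammer whose power is a branching cascade of pulses, which Alice imitates.

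## I. Introduction

In covert communication, Alice wants to deliver a message to Bob while Willie remains unable to tell whether she sent anything. On AWGN channels with known statistics, she is limited to order $\sqrt n$ bits in $n$ channel uses [1]–[3].

Uncertainty about the background can lift this limit. Order $n$ bits were obtained in [4], [5] when Willie does not know his noise level, although the gain can disappear if he measures the noise at other times [6]. Sobers, Bash, Guha, Towsley and Goeckel [7] restored it against an optimal detector. They added an *uninformed jammer*, which does not know whether Alice transmits and draws a fresh random power in each codeword slot. This model has since been studied with power adaptation [8], multiple antennas [9], on–off jamming [10], and discrete channels [11]. See [12] for a recent overview of positive-rate mechanisms.

The jammer of [7] still knows two things: when Alice's codeword would start, and how long it would last. The authors of [7] singled out this synchronism as the main assumption to be removed. Their concern is justified, since Section III shows that a timing offset lets Willie defeat their construction almost surely in the limit.

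Later work on timing treats different questions. The effect of the number of interference changes per codeword is studied in [13]. Offsets on the scale of a symbol are handled in [14], in a continuous-time model posed on the codeword interval. In [15] it is Willie who does not know the transmission time. To our knowledge, the limits of covert communication with a jammer that does not know Alice's slot have remained open.

We show that either piece of information is enough for a positive rate. A jammer that has neither must serve all slots with a single random process. In that case a nondecreasing throughput $B(n)$ is achievable exactly when

$$\sum_{n\ge1}\frac{B(n)^2}{n^3}<\infty. \tag{1}$$

Informally, each octave of blocklengths draws on a common budget, and its cost is the *square* of the rate offered in that octave.

The proofs use three ideas from elsewhere. Order $\sqrt N$ points can be hidden among $N$ Poisson points, as in covert packet insertion [16]. Branching across a hierarchy of scales is a classical subject in probability [17], and our jammer is a shift-invariant process of this kind. Part of the converse is a quantitative form of the fact that a nonnegative martingale has square-summable increments [18].

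The *main contributions* are:

1. A stationary jammer of bounded power that gives a positive covert rate at every start time when the blocklength is known (Theorem 1).
2. A single stationary jammer that achieves any given throughput satisfying (1), at all start times and with vanishing detectability and error probability (Theorem 2).
3. A matching converse for arbitrary jammers and codes (Theorem 3). Together, these also show that the best rate is of order $1/\sqrt L$ when the blocklength is known only to within a factor $2^L$.

Section II gives the model. Section III treats a known blocklength. Sections IV and V prove achievability and the converse for an unknown blocklength. Section VI discusses fading and the scope of the constructions, and Section VII concludes.

## II. System Model and Metrics

### A. System model

We use the complex AWGN model of [7], with time $t\in\mathbb Z$. After normalizing the path gains, Willie and Bob receive

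$$X_t+S_t+N_t^{\rm (w)}\qquad\text{and}\qquad Y_t=\rho X_t+S_t+N_t^{\rm (b)},$$

respectively. Here $X$ is Alice's signal, $S$ is the jammer's signal, and $\rho>0$ is a known constant. The noises are independent i.i.d. sequences with laws $\mathcal{CN}(0,\sigma_{\rm w}^2)$ and $\mathcal{CN}(0,\sigma_{\rm b}^2)$, both of positive variance.

A *jammer* is any random sequence $S$ that is independent of the noises and of everything held by Alice, and that satisfies the constraint of [7],

$$\mathbb E|S_t|^2\le P\qquad\text{for all }t,$$

where $P>0$.

The *slot* $(\tau,n)$ is $\{\tau+1,\dots,\tau+n\}$. A code for this slot maps a uniform message and an independent secret to a signal $X$ that vanishes outside the slot. The secret is shared with Bob and has unlimited length. Both receivers observe their outputs for all $t\in\mathbb Z$. Willie knows the slot and all distributions.

### B. Metrics

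Write $Z=S+N^{\rm (w)}$. Willie observes $Z$ if Alice is silent ($H_0$) and $Z+X$ if she transmits ($H_1$). Let $d(\cdot,\cdot)$ be the total variation distance between the laws of two random objects. Willie's best detector has

$$\mathbb P_{\rm FA}+\mathbb P_{\rm MD}=1-d(Z+X,Z).$$

An *$(\epsilon,\delta)$-code* has $d(Z+X,Z)\le\epsilon$ and decoding error probability at most $\delta$. We take $\epsilon,\delta>0$ with $\epsilon+\delta<1$. If the sum exceeded one, Alice could simply transmit openly with probability $\epsilon$.

Logarithms are natural. A code *carries $B$ nats* if it has $M=\lfloor e^B\rfloor$ messages. When $M=1$, Alice may stay silent.

Let $B(n)\ge0$ be a target throughput. A jammer *supports $B$ at level $(\epsilon,\delta)$* if every slot $(\tau,n)$ has an $(\epsilon,\delta)$-code carrying $B(n)$ nats. It *supports $B$ asymptotically* if every slot $(\tau,n)$ has such a code with parameters $(\epsilon_n,\delta_n)$, where $\epsilon_n,\delta_n\to0$. In both definitions the jammer is fixed before $\tau$ and $n$ are chosen.

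Define the rate in octave $j\ge0$, and a norm, by

$$r_j=2^{-j}\max_{2^j\le n<2^{j+1}}B(n),\qquad \|B\|^2=\sum_{j\ge0}r_j^2 .$$

For nondecreasing $B$, dyadic grouping shows that $\|B\|<\infty$ is equivalent to (1).

### C. Gaussian signaling

Our constructions use Gaussian signals with time-varying power. A *Gaussian jammer with profile $U$* draws a random sequence $U\ge0$ with $\mathbb EU(t)\le P$. Given $U$, it sends independent symbols $S_t\sim\mathcal{CN}(0,U(t))$.

A *Gaussian code with profile $V$* uses a possibly random sequence $V\ge0$ supported in the slot. Message $w$ is sent as $X_t=\sqrt{V(t)}\,G_t(w)$, where the $G_t(w)$ are i.i.d. $\mathcal{CN}(0,1)$. The secret consists of $V$ and $G$. Bob computes

$$\Gamma(w)=\operatorname{Re}\sum_t\sqrt{V(t)}\,\overline{G_t(w)}\,Y_t$$

and outputs the unique message with $\Gamma(w)>\theta$, if there is one. Let $\Gamma$ be the value for the transmitted message, and put

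$$Q=\sum_tV(t)|Y_t|^2,\qquad m=\mathbb E\|V\|_1,\qquad q=\mathbb E\|V\|_2^2 .$$

**Lemma 1.** *For a Gaussian jammer and a Gaussian code with $q<\infty$:*

*(i) $d(Z+X,Z)\le d(U+V,U)$.*

*(ii) For $\theta,K>0$, Bob's error probability is at most*
$$\mathbb P(\Gamma\le\theta)+\mathbb P(Q>K)+Me^{-\theta^2/K}.$$

*(iii) $\mathbb E\Gamma=\rho m$, and*
$$\operatorname{Var}\Gamma\le\rho^2(\operatorname{Var}\|V\|_1+q)+m(P+\sigma_{\rm b}^2),\qquad \mathbb EQ\le\rho^2q+m(P+\sigma_{\rm b}^2).$$

***Proof:*** See Appendix A. ∎

## III. A Jammer That Knows the Blocklength

The construction of [7] does need synchronism. Suppose its jammer holds one power on $\{1,\dots,n\}$, while Alice uses constant power $a>0$ in slot $(\tau,n)$, with $\tau\to\infty$ and $n-\tau\to\infty$. Willie subtracts the average received power on $\{1,\dots,\tau\}$ from that on $\{\tau+1,\dots,n\}$. By the law of large numbers, the result tends to $0$ under $H_0$ and to $a$ under $H_1$. Hence $\mathbb P_{\rm FA}+\mathbb P_{\rm MD}\to0$.

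The remedy is for Alice to raise and lower her power gradually, and for the jammer to hide the corners of her profile.

*Construction:* For $n\ge2$, choose $h=2^j$ with $2h\le n<4h$. Let $\varphi_{i,k}(t)=(1-|2^{-i}t-k|)_+$. The jammer's profile is

$$U(t)=\sum_{i=0}^j\sum_{k\in\mathbb Z}\xi_{i,k}\,\varphi_{i,k}(t-\Delta).$$

Here $\xi_{i,k}$ is uniform on $[0,b_i]$ with $b_i=\frac P4\,2^{(i-j)/2}$, the offset $\Delta$ is uniform on $\{0,\dots,h-1\}$, and all are independent. The process $U$ is stationary. Since $\sum_k\varphi_{i,k}=1$ and $\sum_ib_i<P$, it takes values in $[0,P]$. Alice uses the triangular profile

$$V(t)=a\,(1-|t-\tau-h|/h)_+ .$$

**Lemma 2.** *For every $\tau$, $d(U+V,U)\le28a/P$.*

***Proof:*** See Appendix B. ∎

**Theorem 1.** *Let $0<\epsilon<1$ and $a=\epsilon P/28$, and let*

$$0<R<\frac{\rho^2a}{4(\rho^2a+P+\sigma_{\rm b}^2)}.$$

*For each $n\ge2$ there is a stationary Gaussian jammer with $U\le P$ under which every slot of length $n$ has an $(\epsilon,\delta_n)$-code carrying $Rn$ nats, where $\delta_n\to0$.*

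***Proof:*** Covertness follows from Lemmas 1(i) and 2. For reliability, note that $m=ah>an/4$ and $q\le am$. Put $\sigma^2=\rho^2a+P+\sigma_{\rm b}^2$. Given $U$, the $|Y_t|^2$ are independent exponential variables with means at most $\sigma^2$. So $Q$ has conditional mean at most $\sigma^2m$ and conditional variance at most $\sigma^4am$.

Take $\theta=(1-\eta)\rho m$ and $K=(1+\eta)\sigma^2m$, with $\eta\in(0,1)$. By Chebyshev's inequality, the first two terms in Lemma 1(ii) are $O(1/n)$. The third decays exponentially in $n$ when $\eta$ is small enough. ∎

The rate is of order $\epsilon$, as in the synchronized construction of [7].

A jammer that knows only the start time also gives a positive rate. For $\tau=0$, it draws an independent power, uniform on $[0,P]$, on each interval $[2^i,2^{i+1})$. Alice sends at power $\epsilon P$ in the last such interval inside her slot, whose length exceeds $n/4$. This is the construction of [7] applied to that interval.

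## IV. A Jammer That Knows Neither Start Time nor Blocklength

A first attempt is to add independent copies of the profile of Section III, one for each $j\ge1$, with powers proportional to $j^{-s'}$ for some $s'>1$. By the same analysis, this supports $n/(\log n)^s$ asymptotically for every $s>s'$. This approach spends power in proportion to $\sum_jr_j$.

To reach $\sum_jr_j^2$, all octaves must share the same power. We let the pulses at each scale generate those at the next finer scale. Because pulses reproduce independently, Alice can insert a few at her own scale and generate their descendants herself.

### A. The branching cascade

*Construction:* Fix numbers $v_i>0$, $i\ge1$, with $\sum_iv_i<\infty$. For a sequence $f\ge0$, draw independent counts

$$\xi_i(s)\sim\operatorname{Poisson}\!\left(\frac{f(s)}{2^iv_i}\right),\qquad s\in\mathbb Z,$$

and define the random sequence

$$(\Phi_if)(t)=v_i\sum_{s=t-2^i+1}^{t}\xi_i(s).$$

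Thus $\Phi_i$ replaces $f$ by rectangular pulses of duration $2^i$ and height $v_i$. Each application uses fresh randomness. Let $\bar f(t)$ be the average of $f$ over $\{t-2^i+1,\dots,t\}$. Given $f$,

$$\mathbb E(\Phi_if)(t)=\bar f(t),\qquad \operatorname{Var}(\Phi_if)(t)=v_i\bar f(t). \tag{2}$$

Independent Poisson variables add. Hence, given $f$ and $g$, independent applications satisfy

$$\Phi_if+\Phi_ig\overset{\rm d}{=}\Phi_i(f+g). \tag{3}$$

For a depth $J$, start from $\Lambda_J\equiv P$, set $\Lambda_{i-1}=\Phi_i\Lambda_i$, and let $U^{(J)}=\Lambda_0$. Every $\Lambda_i$ is stationary with mean $P$. Averaging a stationary sequence does not increase its variance, so (2) gives

$$\operatorname{Var}\Lambda_i(t)\le P\sum_{k>i}v_k. \tag{4}$$

The values of $U^{(J)}$ lie in the discrete set $v_1\mathbb Z_{\ge0}$ and have mean $P$. By tightness and a diagonal argument, all finite-dimensional distributions converge along a subsequence of depths. The limit $U$ is stationary, and $\mathbb EU(t)\le P$ by Fatou's lemma. This is the jammer's profile.

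Alice chooses a level $j\ge1$ and a power $a>0$. With $W=\{\tau+1,\dots,\tau+2^j\}$, her profile is

$$V=\Phi_1\Phi_2\cdots\Phi_j(a\mathbf 1_W),$$

generated independently of the jammer. Each $\Phi_i$ extends the support to the right by fewer than $2^i$ symbols. So $V$ is supported in the slot $(\tau,n)$ whenever $n\ge2^{j+2}$.

**Lemma 3.** *For all $j$, $a$ and $\tau$,*

$$d(U+V,U)\le\frac{a}{\sqrt{Pv_j}}+\frac8P\sum_{i>j}v_i .$$

***Proof:*** First take a finite depth $J>j$. Applying (3) at each of the levels $j,\dots,1$ gives

$$U^{(J)}+V\overset{\rm d}{=}\Phi_1\cdots\Phi_j(\Lambda_j+a\mathbf 1_W),\qquad U^{(J)}=\Phi_1\cdots\Phi_j\Lambda_j .$$

It therefore suffices to bound the distance for an observer who sees $\Lambda_j$ and the level-$j$ counts. Given $\Lambda_j$, the laws of these counts differ only on $W$.

Products of Poisson laws with means $\mu_s$ and $\mu_s'$ have Bhattacharyya coefficient $\beta=\exp\big(-\frac12\sum_s(\sqrt{\mu_s'}-\sqrt{\mu_s})^2\big)$. Their squared total variation distance is at most

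$$1-\beta^2\le\sum_s\big(\sqrt{\mu_s'}-\sqrt{\mu_s}\big)^2.$$

If $\Lambda_j\ge P/4$ throughout $W$, this sum is at most

$$\sum_{s\in W}\frac{a^2}{4\Lambda_j(s)\,2^jv_j}\le\frac{a^2}{Pv_j}.$$

It remains to bound the probability that $\Lambda_j$ falls below $P/4$ somewhere on $W$. Every level-$(j+1)$ pulse that starts in $W^-=\{\tau-2^j+1,\dots,\tau\}$ covers all of $W$. Hence

$$\min_{t\in W}\Lambda_j(t)\ge H:=v_{j+1}\sum_{s\in W^-}\xi_{j+1}(s).$$

Given $\Lambda_{j+1}$, the mean of $H$ is half the average of $\Lambda_{j+1}$ over $W^-$, and its variance is $v_{j+1}$ times that mean. So $\mathbb EH=P/2$ and, by (4),

$$\operatorname{Var}H\le\frac P2v_{j+1}+\frac P4\sum_{i>j+1}v_i\le\frac P2\sum_{i>j}v_i .$$

Chebyshev's inequality gives $\mathbb P(H<P/4)\le\frac8P\sum_{i>j}v_i$. This proves the bound for $U^{(J)}$.

On each finite time window, the laws of $U^{(J)}$ and $U^{(J)}+V$ converge along the chosen subsequence. The distance between two laws on sequences is the supremum of the distances on finite windows. The bound therefore passes to $U$. ∎

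**Lemma 4.** *Alice's profile satisfies*

$$m=2^ja,\qquad \operatorname{Var}\|V\|_1=m\sum_{i\le j}2^iv_i,\qquad q\le m\Big(a+\sum_{i\le j}v_i\Big).$$

***Proof:*** Given a finitely supported $f$, the mass $\|\Phi_if\|_1$ is $2^iv_i$ times a Poisson variable. It has mean $\|f\|_1$ and variance $2^iv_i\|f\|_1$. By (2),

$$\mathbb E\|\Phi_if\|_2^2=\|\bar f\|_2^2+v_i\|f\|_1\le\|f\|_2^2+v_i\|f\|_1 .$$

Iterate these relations, starting from $f=a\mathbf 1_W$. ∎

### B. Achievable throughput

Lemma 3 allows Alice a power of order $\sqrt{v_j}$, and the jammer needs only $\sum_jv_j<\infty$. This is the source of the square in (1).

**Theorem 2.**

*(a) If $\|B\|<\infty$, then a stationary Gaussian jammer supports $B$ asymptotically.*

*(b) For each $(\epsilon,\delta)$ there is $c>0$, depending otherwise only on the channel parameters, such that every $B$ with $\|B\|\le c$ is supported at level $(\epsilon,\delta)$ by a stationary Gaussian jammer.*

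***Proof:*** Assume $B\not\equiv0$. Below, $C$ denotes constants that depend only on $P,\rho,\sigma_{\rm b}$ and an upper bound on $\|B\|$.

*Construction:* For $j\ge1$, define

$$u_j=4\sum_{i\ge0}2^{-|i-j-2|/4}\,r_i,\qquad T_j=\sum_{i\ge j}u_i^2,\qquad v_j=\frac{u_j^2}{\sqrt{T_j}} .$$

Then $u_j>0$, $u_j\ge4r_{j+2}$, and $u_i\le2^{|i-j|/4}u_j$. Young's convolution inequality gives $\sqrt{T_1}\le47\|B\|$. Since $v_i\le2(\sqrt{T_i}-\sqrt{T_{i+1}})$,

$$\sum_{i\ge j}v_i\le2\sqrt{T_j}. \tag{5}$$

For $i\le j$ we have $T_i\ge T_j$, so $v_i\le2^{(j-i)/2}v_j$. Therefore

$$\sum_{i\le j}2^iv_i\le4\cdot2^jv_j. \tag{6}$$

The jammer uses the cascade with these $v_j$.

Consider a slot with $2^{j+2}\le n<2^{j+3}$ and $j\ge1$. If $B(n)<\log2$, Alice stays silent. Otherwise put

$$\eta=T_j^{1/16},\qquad b=2^ju_j\ge B(n)\ge\log2 .$$

Alice uses level $j$ with $a=u_j/\eta^2$, so that $m=b/\eta^2$.

*Analysis:* Note that $\eta\le C$, $u_j\le\eta^8$, and $v_j=u_j^2/\eta^8$. Lemmas 1(i) and 3, with (5), give

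$$d(Z+X,Z)\le\frac{\eta^2}{\sqrt P}+\frac{16\eta^8}{P}\le C\eta. \tag{7}$$

For reliability, we have $v_j/a\le\eta^2$, $a\le\eta^6$, and $1/m\le\eta^2/\log2$. Lemma 4, with (5) and (6), gives

$$\operatorname{Var}\|V\|_1\le4m^2\,\frac{v_j}{a}\le4m^2\eta^2,\qquad q\le Cm .$$

By Lemma 1(iii), $\operatorname{Var}\Gamma\le Cm^2\eta^2$ and $\mathbb EQ\le Cm$.

Choose $\theta=\rho m/2$ and $K=m/\eta$. By Lemma 1(ii) and the Chebyshev and Markov inequalities, Bob's error probability is at most

$$C\eta^2+C\eta+\exp\!\Big(b\Big(1-\frac{\rho^2}{4\eta}\Big)\Big).$$

If $\eta\le\rho^2/8$, the last term is at most $2^{-\rho^2/(8\eta)}\le C\eta$. If $\eta>\rho^2/8$, the bound $C\eta$ on the error probability holds trivially for a large enough $C$.

Thus both the distance (7) and the error probability are at most $CT_j^{1/16}$, uniformly in $\tau$. Part (a) follows because $T_j\to0$. For part (b), use $T_j\le(47c)^2$ and take $c$ small. The remaining lengths $n<8$ then have $B(n)\le8c<\log2$, so Alice stays silent for them. ∎

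## V. Converse

We now allow any jammer and any codes. Neither stationarity nor Gaussianity is assumed.

The proof has three steps. Reliability forces Alice to spend energy. Hiding that energy forces the background to fluctuate at her time scale. Finally, a signal of bounded power has a finite total of squared fluctuations over all scales.

Put

$$\gamma=1-\epsilon-\delta,\qquad p=P+\sigma_{\rm w}^2,\qquad\lambda=16p/\gamma .$$

### A. The energy of a reliable code

**Lemma 5.** *A code carrying $B$ nats with error probability at most $\delta$ satisfies*

$$\mathbb P\Big(\|X\|_2^2\le\frac{\sigma_{\rm b}^2B}{4\rho^2}\Big)\le\delta+\sqrt2\,e^{-B/4}.$$

***Proof:*** Condition on $S$, the secret, any private randomness of Alice and Bob, and Bob's noise outside the slot. The codewords $x_w$ are then fixed. Bob's decoder is given by disjoint sets $D_w$ for the vector $\rho x_w+N$, where $N$ is his noise in the slot.

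The likelihood ratio of $\rho x_w+N$ with respect to $N$ has second moment $\exp(2\rho^2\|x_w\|_2^2/\sigma_{\rm b}^2)$. If $\|x_w\|_2^2\le\sigma_{\rm b}^2B/(4\rho^2)$, the Cauchy–Schwarz inequality therefore gives

$$\mathbb P(\rho x_w+N\in D_w)\le e^{B/4}\sqrt{\mathbb P(N\in D_w)} .$$

Average over $w$, and use $\sum_w\mathbb P(N\in D_w)\le1$ and $M\ge e^B/2$. The probability of low energy together with correct decoding is at most $e^{B/4}/\sqrt M\le\sqrt2e^{-B/4}$. ∎

### B. Two measures of fluctuation

Fix a window $\Omega=\{1,\dots,2^J\}$. Let $\mathcal D_i$ be its partition into consecutive blocks of length $2^i$. For $I\in\mathcal D_i$ with $i<J$, let $I'$ be the other half of the block of $\mathcal D_{i+1}$ that contains $I$.

The first measure compares the received powers in $I$ and $I'$. With $A_I=\|Z_I\|_2^2/|I|$, define

$$\alpha_I=\mathbb E\big[(A_I-A_{I'})^2\,\mathbf 1\{A_I\le\lambda,\ A_{I'}\le\lambda\}\big].$$

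Power alone is not enough. Alice might cancel part of the jammer's waveform and so leave the received power unchanged. The second measure accounts for this.

Let $\Sigma=\mathbb E[Z_\Omega Z_\Omega^*]$, which is positive definite because $\sigma_{\rm w}^2>0$. With $I^c=\Omega\setminus I$, the error of linear interpolation from outside $I$ is

$$E_I=Z_I-\Sigma_{I,I^c}\,\Sigma_{I^c,I^c}^{-1}\,Z_{I^c}.$$

By the Schur complement formula, $\mathbb E[E_IE_I^*]=((\Sigma^{-1})_{I,I})^{-1}$. Define $\beta_I$ as the largest eigenvalue of this matrix, divided by $|I|$.

**Lemma 6.** *There is $\kappa>0$, depending only on $\gamma$ and $p$, with the following property. Let $X$ be supported in $I$ and independent of $Z$, and let $a>0$. If*

$$d(Z+X,Z)\le\epsilon\qquad\text{and}\qquad\mathbb P(\|X\|_2^2<a|I|)\le\delta+\gamma/8,$$

*then $\alpha_I+\beta_I\ge\kappa a^2$.*

***Proof:*** Let $\ell=|I|$ and $k=\lceil8/\gamma\rceil$. Willie privately draws independent copies $\zeta_1,\dots,\zeta_k$ of $Z_I$. He computes $A_I$, $A_{I'}$ and $E_I$ from his observation, and raises an alarm if either

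- $|A_I-A_{I'}|>a/4$, or
- $|\langle\zeta_s,E_I\rangle|\ge a\ell/8$ for some $s$ with $\|\zeta_s\|_2^2\le\lambda\ell$.

Let $p_0$ and $p_1$ be the alarm probabilities under $H_0$ and $H_1$. Then $p_1\le p_0+\epsilon$.

Under $H_0$, we have $\mathbb EA_I\le p$ and $\mathbb EA_{I'}\le p$. Also $\mathbb E|\langle z,E_I\rangle|^2\le\ell\beta_I\|z\|_2^2$ for every fixed $z$. Markov's inequality gives

$$p_0\le\frac\gamma8+\frac{16\alpha_I}{a^2}+\frac{64k\lambda\beta_I}{a^2}. \tag{8}$$

Now run the detector on both $Z$ and $Z+X$, with the same $\zeta_s$. Call a vector $z\in\mathbb C^I$ *aligned* if $\|z\|_2^2\le\lambda\ell$ and $|\langle z,X\rangle|\ge a\ell/4$. Consider the event $F$ that $\|X\|_2^2\ge a\ell$, that $\|Z_I\|_2^2\le\lambda\ell$, and that neither run raises an alarm.

Adding $X$ does not change $A_{I'}$. So on $F$ it changes $A_I$ by at most $a/2$, which gives

$$\|X\|_2^2+2\operatorname{Re}\langle Z_I,X\rangle\le a\ell/2 .$$

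Thus $\operatorname{Re}\langle Z_I,X\rangle\le-a\ell/4$, and $Z_I$ is aligned.

Adding $X$ changes $E_I$ to $E_I+X$. So on $F$ we have $|\langle\zeta_s,X\rangle|<a\ell/4$ whenever $\|\zeta_s\|_2^2\le\lambda\ell$, and no $\zeta_s$ is aligned.

Given $X$, the vectors $Z_I,\zeta_1,\dots,\zeta_k$ are i.i.d. The probability that the first is the only aligned one is therefore at most $1/(k+1)$. Hence $\mathbb P(F)\le\gamma/8$. A union bound for the complement of $F$ now yields

$$1-\frac\gamma8\le\Big(\delta+\frac\gamma8\Big)+\frac\gamma{16}+p_0+(p_0+\epsilon).$$

So $p_0\ge11\gamma/32$. Comparing with (8) proves the claim with $\kappa=\gamma/(5\max\{16,64k\lambda\})$. ∎

**Lemma 7.** *For every jammer and every $J$:*

*(i)* $\displaystyle\sum_{i=0}^{J-1}\frac1{|\mathcal D_i|}\sum_{I\in\mathcal D_i}\alpha_I\le8e\lambda^2$.

*(ii) Let $\mathcal I\subseteq\{0,\dots,J-3\}$. Suppose that, for each $i\in\mathcal I$, at least half of the blocks $I\in\mathcal D_i$ have $\beta_I\ge y_i>0$. Then $\sum_{i\in\mathcal I}y_i\le16p$.*

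***Proof:*** (i) The function $\psi(x)=e^{-x/\lambda}$ is convex, and $\psi''\ge1/(e\lambda^2)$ on $[0,\lambda]$. Hence, for $x,y\ge0$,

$$\frac{\psi(x)+\psi(y)}2-\psi\Big(\frac{x+y}2\Big)\ge\frac{(x-y)^2}{8e\lambda^2}\,\mathbf 1\{x\le\lambda,\ y\le\lambda\}.$$

Let $\Psi_i\in[0,1]$ be the average of $\mathbb E\psi(A_I)$ over $I\in\mathcal D_i$. Since $A_{I\cup I'}=(A_I+A_{I'})/2$, the $i$th term of the sum in (i) is at most $8e\lambda^2(\Psi_i-\Psi_{i+1})$. These bounds telescope.

(ii) Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\Sigma$. Fix $i\in\mathcal I$, put $k=2^{J-i-1}$, and choose $k$ blocks with $\beta_I\ge y_i$. By the definition of $\beta_I$, each of these blocks supports a unit vector $e_I$ with

$$e_I^*\Sigma^{-1}e_I=\frac1{2^i\beta_I}\le\frac1{2^iy_i}.$$

The vectors have disjoint supports, so they are orthonormal. By Ky Fan's principle, the trace of a Hermitian matrix over $k$ orthonormal vectors is at least the sum of its $k$ smallest eigenvalues. Hence

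$$\frac{k}{2\mu_{k/2}}\le\sum_{s=1}^k\frac1{\mu_s}\le\frac k{2^iy_i},$$

and so $\mu_{k/2}\ge2^{i-1}y_i$.

The eigenvalues with indices in $(k/4,k/2]$ therefore sum to at least $(k/4)2^{i-1}y_i=2^Jy_i/16$. These index ranges are disjoint for different $i$. Since $\operatorname{tr}\Sigma\le2^Jp$, the claim follows. ∎

### C. The throughput law

**Theorem 3.** *For $\epsilon+\delta<1$ there is a finite constant $C$, depending only on $\epsilon$, $\delta$ and the channel parameters, such that $\|B\|\le C$ whenever some jammer supports $B$ at level $(\epsilon,\delta)$.*

***Proof:*** Choose $B_0>0$ with $\sqrt2e^{-B_0/4}\le\gamma/8$. The octaves with $2^jr_j<B_0$ contribute at most $4B_0^2/3$ to $\|B\|^2$.

Fix $J$, and let $\mathcal J$ be the set of the remaining octaves with $j\le J-4$. For $j\in\mathcal J$, choose $n_j\in[2^j,2^{j+1})$ with $B(n_j)=2^jr_j$. Every block $I\in\mathcal D_{j+1}$ contains a slot of length $n_j$. Applying Lemmas 5 and 6 to the code for that slot gives

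$$\alpha_I+\beta_I\ge\kappa a_j^2,\qquad a_j=\frac{\sigma_{\rm b}^2\,r_j}{8\rho^2}.$$

So for each $j\in\mathcal J$, at least half of these blocks have $\alpha_I\ge\kappa a_j^2/2$, or at least half have $\beta_I\ge\kappa a_j^2/2$.

By Lemma 7(i), the sum of $a_j^2$ over octaves of the first kind is at most $32e\lambda^2/\kappa$. By Lemma 7(ii), the sum over octaves of the second kind is at most $32p/\kappa$. Neither bound depends on $J$, so we may let $J\to\infty$. ∎

**Corollary 1.** *For a nondecreasing throughput $B$, the following are equivalent:*

1. *$\sum_nB(n)^2/n^3<\infty$.*
2. *A stationary Gaussian jammer supports $B$ asymptotically.*
3. *For some jammer and some $\epsilon+\delta<1$, every sufficiently long slot $(\tau,n)$ has an $(\epsilon,\delta)$-code carrying $B(n)$ nats.*

***Proof:*** Theorem 2(a) shows that 1 implies 2, and 2 clearly implies 3. Given 3, set $B$ to zero at the finitely many excluded lengths and apply Theorem 3. ∎

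For example,

$$B(n)\asymp\frac{n}{\sqrt{\log n}\,(\log\log n)^s}$$

is achievable if and only if $s>1/2$.

**Corollary 2.** *Fix $\epsilon+\delta<1$, and let $j_0\ge0$ and $L\ge1$ be integers. Let $R^*$ be the supremum of the rates $R$ for which one jammer admits an $(\epsilon,\delta)$-code carrying $Rn$ nats in every slot with $2^{j_0}\le n<2^{j_0+L}$. Then, with the constants of Theorems 2(b) and 3,*

$$\frac{c}{2\sqrt L}\le R^*\le\frac{C}{\sqrt L}.$$

***Proof:*** Take $B(n)=Rn$ on this range and zero elsewhere. Then $R\sqrt L\le\|B\|\le2R\sqrt L$. ∎

## VI. Discussion

### A. Fading and Noise Uncertainty

Theorem 3 places no restriction on the interference at Willie beyond bounded average power and independence from Alice and the receiver noise. Lemma 5 conditions on Bob's interference, so that interference may differ from Willie's, or be absent.

The converse therefore covers arbitrary fading on the jammer's links, as well as any added background noise of randomly varying power. No such environment with a fixed law gives a positive rate in all slots, or even a throughput of order $n/\sqrt{\log n}$. This bears on the question, raised in [7], of whether block fading is too optimistic a model. In that model the coherence time grows in proportion to the codeword length, so the law of the environment changes with $n$.

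The proof of Theorem 3 uses only slots that begin at dyadic boundaries. Giving Alice and the jammer a common clock thus does not change the law, as long as the jammer does not know which slot she will use.

### B. Scope of the Constructions

As in [7], symbols are aligned and Alice does not listen to the jammer.

The cascade uses the exact ratio of the two path gains to Willie, because Alice's pulses must have the same heights as the jammer's. Its profile satisfies the average power constraint and has finite variance, but it is not bounded.

The construction of Section III has neither limitation. Its profile is bounded by $P$, and Lemma 2 needs only an upper bound on Alice's received power. Adding copies of it gives $n/(\log n)^s$ for every $s>1$. We do not know whether the range $1/2<s\le1$ is attainable with a bounded profile or with unknown gains.

## VII. Conclusion

Positive-rate covert communication does not require the jammer to know Alice's slot boundaries. It is enough for the jammer to know either her blocklength or her start time. A jammer that knows neither can support a nondecreasing throughput $B(n)$ exactly when $\sum_nB(n)^2/n^3$ converges. Blocklength uncertainty over $L$ octaves reduces the best rate by a factor of order $\sqrt L$.

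Questions left open include the sharp constants in Corollary 2, the corresponding law under a peak power constraint, and the combination of slot uncertainty with the sub-symbol offsets of [14].

## Appendix

### A. Proof of Lemma 1

(i) Given $U$ and $V$, Willie's samples under $H_1$ are independent with laws $\mathcal{CN}(0,U(t)+V(t)+\sigma_{\rm w}^2)$. Under $H_0$ the same holds with $V=0$. One Markov kernel thus maps $U+V$ to $Z+X$ and $U$ to $Z$, and the claim follows by data processing.

(ii) Given $V$ and $Y$, the statistic of each wrong message is real Gaussian with mean $0$ and variance $Q/2$. On the event $Q\le K$, it exceeds $\theta$ with probability at most $e^{-\theta^2/K}$. Take a union bound over the messages.

(iii) For the transmitted message,

$$\Gamma=\rho\sum_tV(t)|G_t|^2+\operatorname{Re}\sum_t\overline{X_t}\,(S_t+N_t^{\rm (b)}).$$

Each $|G_t|^2$ has mean and variance one. So the first term has mean $\rho m$ and variance $\rho^2(\operatorname{Var}\|V\|_1+q)$.

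The second term has mean zero given $(V,G)$, so it is uncorrelated with the first. The $G_t$ are independent and centered, so its second moment is at most $m(P+\sigma_{\rm b}^2)$.

Finally, $\mathbb E[\,|Y_t|^2\mid V]\le\rho^2V(t)+P+\sigma_{\rm b}^2$, which gives the bound on $\mathbb EQ$. ∎

### B. Proof of Lemma 2

Condition on $\Delta$. Let $f(t)=V(t+\Delta)$, a triangle centered at some integer $t_0$. Let $f_i$ be the piecewise linear interpolant of $f$ at the multiples of $2^i$. On $\mathbb Z$,

$$f=f_j+\sum_{i<j}(f_i-f_{i+1})=\sum_{i=0}^j\sum_kc_{i,k}\,\varphi_{i,k}.$$

This is the Faber–Schauder expansion. At the top level, $c_{j,k}=f(kh)$, so $\sum_k|c_{j,k}|=a$. For $i<j$, the coefficient is zero when $k$ is even, and for odd $k$,

$$c_{i,k}=f(k2^i)-\tfrac12\big[f((k-1)2^i)+f((k+1)2^i)\big].$$

For a ramp $(t-u)_+$, this expression is nonzero for at most one odd $k$, and its magnitude is at most $2^{i-1}$. Since

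$$f(t)=\frac ah\big[(t-t_0+h)_+-2(t-t_0)_++(t-t_0-h)_+\big],$$

we obtain $\sum_k|c_{i,k}|\le2a\,2^{i-j}$ for every $i\le j$.

Adding $V$ to $U$ amounts to shifting each $\xi_{i,k}$ by $c_{i,k}$. Such a shift changes the law of $\xi_{i,k}$ by at most $|c_{i,k}|/b_i$ in total variation. The variables are independent, so the distance given $\Delta$ is at most

$$\sum_{i=0}^j\frac{2a\,2^{i-j}}{b_i}=\frac{8a}P\sum_{i=0}^j2^{(i-j)/2}\le\frac{28a}P .$$

Averaging over $\Delta$ completes the proof. ∎
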